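\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\P{{\mathbb P}}\def\H{{\mathbb H}}
\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}\def\cP{{\mathcal P}}
\def\fh{{\mathfrak h}}\def\fs{{\mathfrak s}}\def\ft{{\mathfrak t}}\def\fu{{\mathfrak u}}\def\fm{{\mathfrak m}}
\def\fsl{{\mathfrak{sl}}}\def\fsp{{\mathfrak{sp}}}\def\fso{{\mathfrak{so}}}
\def\DA{{\rm A}}\def\DB{{\rm B}}\def\DC{{\rm C}}\def\DD{{\rm D}}\def\DE{{\rm E}}\def\DF{{\rm F}}\def\DG{{\rm G}}
\def\HH{{\rm H}}\def\SU{{\rm SU}}\def\SO{{\rm SO}}\def\Sp{{\rm Sp}}\def\U{{\rm U}}
\def\ch{\operatorname{ch}}

\begin{document}

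\title[Sections of homogeneous fibrations]{Sections of homogeneous fibrations over rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/P=K/L$ be a complex rational homogeneous variety, with $G$ semisimple acting almost effectively and $K\subset G$ maximal compact. For every closed subgroup $H\subset L$, we prove that $K/H\to X$ has a continuous section if and only if $H$ contains the isotropy group of a connected subgroup of $K$ that is transitive on $X$. The same criterion holds for algebraic sections of $G/H\to X$, for every algebraic subgroup $H\subset P$. The classification of nestings by Mu\~noz, Occhetta and Sol\'a Conde is the case of algebraic sections with $G$ simple of classical type and $H$ parabolic.
\end{abstract}

\maketitle

\section{Introduction}

A nesting map between two Grassmannians assigns to each subspace of a given dimension a larger subspace containing it. Such maps are very rare. The continuous ones were classified by Glover, Homer and Stong \cite{GHS,St}, and the algebraic ones by De Concini and Reichstein \cite{DCR}.

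Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS} placed the problem in the setting of rational homogeneous varieties. Let $G$ be a complex simple group with Dynkin diagram $\cD$, and write $\cD(I)$ for the variety obtained by marking a set $I$ of nodes. For disjoint nonempty sets $I,J$, a nesting of type $(\cD,I,J)$ is an algebraic section of $\cD(I\cup J)\to\cD(I)$. Their main theorem says that, for $\cD$ of classical type, the only possible types are
\begin{equation}\label{eq:list}
(\DA_{2m-1},1,2m-1),\ m\ge2,\qquad(\DD_m,m,m-1),\ m\geq 4,\qquad(\DB_3,1,3),
\end{equation}
up to isomorphism. They point out that in these cases a smaller group acts transitively on $\cD(I)$, and they suggest that no nestings exist in the exceptional types.

The goal of this paper is to show that smaller transitive groups account for the existence of sections of \emph{all} homogeneous fibrations over a rational homogeneous variety. The group may be any semisimple group, the fiber need not be a flag variety, and the section need not be algebraic.

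Let $K$ be a compact connected semisimple group, $L\subset K$ the centralizer of a torus, and $X=K/L$. If $K'\subset K$ is transitive on $X$ and $L':=K'\cap L$ lies in a subgroup $H\subset L$, then $X=K'/L'\to K/H$ is a section of $K/H\to X$. Table \ref{tab} lists the classical examples with $K$ simple and $K'\ne K$ (see \cite{On}). We call these pairs $(K,L)$, and their images under isogenies and automorphisms, \emph{special}.

\begin{table}[h!]\centering\small
\begin{tabular}{|c|c|c|c|c|}\hline
$X$&$K$&$L$&$K'$&$L'$\\\hline
$\DA_{2m-1}(1)$, $m\ge2$&$\SU(2m)$&$\U(2m-1)$&$\Sp(m)$&$\U(1)\times\Sp(m-1)$\\
$\DD_m(m)$, $m\ge4$&$\SO(2m)$&$\U(m)$&$\SO(2m-1)$&$\U(m-1)$\\
$\DB_3(1)$&$\SO(7)$&$\SO(2)\times\SO(5)$&$\DG_2$&$\U(2)$\\\hline
\end{tabular}
\caption{The special pairs.}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Assume that $L$ contains no simple factor of $K$, and let $H\subset L$ be a closed subgroup. Then $K/H\to K/L$ has a continuous section if and only if there is a closed connected subgroup $K'\subset K$, transitive on $K/L$, such that $K'\cap L\subset H$.

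Moreover, $K'$ can be chosen as a product of subgroups $K_i'$ of the simple factors $K_i$ of $K$, where either $K'_i=K_i$, or $(K_i,K_i\cap L)$ is special and $K'_i$ is as in Table \ref{tab}.
\end{theorem}

\begin{theorem}\label{thm:alg}
Let $G$ be a complex connected semisimple group, $P$ a parabolic subgroup containing no simple factor of $G$, and $H\subset P$ an algebraic subgroup. Then $G/H\to G/P$ has an algebraic section if and only if there is a connected algebraic subgroup $G'\subset G$, transitive on $G/P$, such that $G'\cap P\subset H$.
\end{theorem}

Thus Theorem \ref{thm:main} determines all the closed subgroups to which the principal bundle $K\to X$ reduces. In the absence of special factors there is no proper one. Taking for $H$ the centralizer of a torus, we obtain the following.

\begin{corollary}\label{cor:main}
Let $\cD$ be any connected Dynkin diagram. The projection $\cD(I\cup J)\to\cD(I)$ has a continuous section if and only if $(\cD,I,J)$ is isomorphic to a triple in \eqref{eq:list}, to $(\DA_{2m-1},1,2)$ with $m\ge2$, or to $(\DD_m,m,1)$ with $m\geq5$. It has an algebraic section only in the cases \eqref{eq:list}.
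\end{corollary}

The cases of Theorem \ref{thm:main} treated in \cite{GHS,St} are those in which $K=\SU(n)$ and $H$ is the centralizer of a torus. The analogous question for spheres was studied by Leonard \cite{Le} and by \v Cadek and Crabb \cite{CC}.

Our proof does not use explicit presentations of the cohomology rings. We consider the common zero locus $Z$ of the Weyl group invariants of low degree, and show that a section produces a closed subset of $Z$ that meets each $W_L$-orbit in exactly one $W_H$-orbit. Usually $Z$ is irreducible, and this forces $H=L$. An irreducibility argument of this kind, for a single polynomial, appears for Grassmannians in \cite[Section 2]{DCR}. For projective spaces and quadrics $Z$ is a union of lines, which corresponds to the factorizations of $1-t^N$ in \cite{DCR,MOS}. There we add integrality conditions, extending an estimate of \cite[Section 3]{DCR}, and a convexity argument on weights.

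\medskip
\noindent{\bf Description of the contents of the paper.} Section \ref{sec:prelim} collects the lemmas we need on invariants, vector bundles and weights. In Section \ref{sec:slice} we attach a slice of $Z$ to a section. Section \ref{sec:special} deals with projective spaces and quadrics, and Section \ref{sec:red} reduces Theorem \ref{thm:main} to simple groups. The proofs of Theorems \ref{thm:main} and \ref{thm:alg} are completed in Sections \ref{sec:main} and \ref{sec:alg}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Flag manifolds and invariants}

Gothic letters denote complexified Lie algebras, and nodes are numbered as in Bourbaki. For a compact connected group $M$, we write $W_M$ for its Weyl group and $R_M$ for the algebra of real $W_M$-invariant polynomials on its Cartan subalgebra. Here ``real'' refers to the conjugation fixing the cocharacters. This is a graded polynomial algebra, isomorphic to $\HH^{\bullet}(BM,\R)$ with the degrees halved. A principal $M$-bundle on $X$ therefore has a characteristic homomorphism $R_M\to\HH^\bullet(X):=\HH^\bullet(X,\R)$. We fix its sign so that the \emph{dual} $\cE_U$ of the bundle associated with a representation $U$ has the weights of $U$ as Chern roots.

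Fix a maximal torus $T\subset L$, set $W=W_K$, and let $f_1,\dots,f_n$ be homogeneous generators of $R_K$, in increasing order of degree. By Borel's theorem \cite{Bo}, the characteristic homomorphism
$$\kappa:R_L\longrightarrow\HH^\bullet(X)$$
of $K\to X$ is surjective, and its kernel is generated by the $f_i$. We use freely the basic facts on reflection groups in \cite{Hu}. In particular, the stabilizer of a vector is generated by reflections.

\subsection{Zero loci of invariants}

Let $K$ be simple of rank $n$, with Coxeter number $N=\deg f_n$. For $1\le d<N$, let $Z_d\subset\ft$ be the scheme defined by the $f_i$ of degree at most $d$. It is the preimage of a coordinate subspace $A_d$ under the finite flat map $\pi=(f_1,\dots,f_n):\ft\to\C^n$. Let $\Delta$ be the discriminant, so that $\Delta\circ\pi$ is the product of all the roots. A vector of $\ft$ is \emph{regular} if no root vanishes on it.

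\begin{lemma}\label{lem:reduced}
The scheme $Z_d$ is reduced, and regular vectors are dense in it.
\end{lemma}

\begin{proof}
An eigenvector of a Coxeter element with eigenvalue $e^{2\pi i/N}$ is regular and lies in $Z_d$. Hence the finite flat map $Z_d\to A_d$ is \'etale over the nonempty open set $\Delta\neq0$. Every component of $Z_d$ dominates $A_d$, and a generically reduced complete intersection is reduced.
\end{proof}

\begin{lemma}\label{lem:irr}
The variety $Z_d$ is irreducible if $d=1$, or if $d<b$, where:
$$\begin{array}{c|cccccccc}
&\DA_n&\DB_n,\DC_n&\DD_n&\DE_6&\DE_7&\DE_8&\DF_4&\DG_2\\\hline
b&n&2n-2&n&8&14&20&6&2
\end{array}$$
\end{lemma}

\begin{proof}
We have $Z_1=\ft$, and in type $\DF_4$ the only other case is a quadric of rank four. In the remaining cases we exhibit below a line in $A_d$, parallel to the last axis, that meets $\{\Delta=0\}$ in exactly $n$ points. Let us first see that this suffices.

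As $\Delta$ has weighted degree $nN$, it has degree at most $n$ in $f_n$, and the coefficient of $f_n^n$ is constant. So this constant is nonzero and $\Delta$ is squarefree on the line. Consequently $\Delta|_{A_d}$ is squarefree. Outside a subset of codimension two of $A_d$, either $\Delta\ne0$, and $\pi$ is \'etale, or $\{\Delta=0\}$ is smooth and transversal to $A_d$. At a point $y\in\ft$ over the latter locus, the stabilizer of $y$ has order two, because the discriminant of a reflection group of rank at least two has no linear term. Then $\pi$ has the local form $(z_1,z_2,\dots)\mapsto(z_1^2,z_2,\dots)$, and $Z_d$ is smooth at $y$. Thus the complete intersection $Z_d$ is smooth in codimension one, hence normal. Being a cone it is connected, so it is irreducible.

In the classical types, use the coefficients of $\prod(u-x_i)$ in type $\DA$, and those of $\prod(u-x_i^2)$ otherwise, with the last one replaced by $x_1\cdots x_n$ in type $\DD$. The following lines, with parameter $t$, have the required property:
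$$\begin{array}{lll}
\DA_n:&u^{n+1}-(n+1)u+t,&\Delta=0\iff t=n\zeta,\ \zeta^n=1;\\
\DB_n,\DC_n:&u^n-nu+t,&\Delta=0\iff t=0\text{ or }t=(n-1)\zeta,\ \zeta^{n-1}=1;\\
\DD_n:&u^n-tu+n-1,&\Delta=0\iff t=n\zeta,\ \zeta^n=1.
\end{array}$$

In type $\DE_n$ we use the theorem of Brieskorn \cite{Br} (see \cite[Section 8]{Sl}): the base of the semiuniversal deformation of the simple singularity $\DE_n$ is $\C^*$-equivariantly isomorphic to $\ft/W$, and the singular fibers lie exactly over $\{\Delta=0\}$. The deformation parameters may therefore be taken as coordinates, and the last one is the constant term. Consider the line of surfaces $z^2+g(x,y)=t$, where:
$$\begin{array}{llll}
&g&\text{degrees of the parameters used}&\text{critical values of }g\\
\DE_6:&x^3+y^4-3x-4y&8,\ 9,\ 12&\pm2-3\zeta,\ \zeta^3=1\\
\DE_7:&x^3+xy^3-81y&14,\ 18&189\zeta^2,\ \zeta^7=1\\
\DE_8:&x^3+y^5-3x-5y&20,\ 24,\ 30&\pm2-4\zeta,\ \zeta^4=1
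\end{array}$$
(For $\DE_7$ the critical points are $(3\zeta^3,-3\zeta^2)$.) In each case the line lies in $A_d$, and there are exactly $n$ critical values.
\end{proof}

\subsection{Some lemmas on bundles over projective spaces and quadrics}

Here $X_0$ is either $\P^{N-1}$, $N\geq3$, or a smooth quadric $Q^{N-1}$ with $N\geq4$ even. Thus $\HH^\bullet(X_0)=\R[h]/(h^N)$, where $h$ is the hyperplane class. Let $\mu_N$ be the set of $N$-th roots of unity, $\mu_N^*=\mu_N\setminus\{\pm1\}$, and $\omega=e^{2\pi i/3}$. For $S\subset\mu_N$ set
$$\gamma_S=\sum_{\zeta\in S}e^{\zeta h}\in\C[h]/(h^N).$$
The classes $e^{\zeta h}$, $\zeta\in\mu_N$, form a basis, and $\gamma_{\mu_N}=N$. For $\P^{N-1}$ the next lemma is essentially \cite[Proposition 3.1]{DCR}, from which we take the estimate \eqref{eq:est}.

\begin{lemma}\label{lem:int}
Let $S\subset\mu_N^*$, and suppose that $\gamma_S$ is the Chern character of a virtual topological vector bundle on $X_0$. Then $S=\emptyset$, or $S=\mu_N^*$, or $X_0=Q^5$ and $S=\pm\{\omega,\bar\omega\}$.
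\end{lemma}

\begin{proof}
The hypothesis also holds for $\mu_N^*\setminus S$, so we may assume $2|S|\le|\mu_N^*|$. Since $\gamma_S$ is real, $S$ is stable under conjugation. This settles the case $X_0=Q^5$, which we now exclude.

Put $\chi(\gamma)=\int_{X_0}\gamma\cdot{\rm td}(X_0)$. The numbers $\chi(\gamma_Se^{-kh})$, $k\in\Z$, are integers \cite{AH}. With $\beta(x)=\binom{x+N-1}{N-1}$, the value of $\chi(e^{xh})$ is $\beta(x)$ on $\P^{N-1}$ and $\beta(x)+\beta(x-1)$ on $Q^{N-1}$. For $|\zeta|=1$ and $2\le k\le N-2$,
\begin{equation}\label{eq:est}
|\beta(\zeta-k)|\le\frac{|\zeta^2-1|}{(N-1)!}\cdot\frac{k!}{2}\cdot\frac{(N-k)!}{2}\le\frac{N}{2\binom Nk}\le\frac1{N-1}.
\end{equation}
Hence $|\chi(\gamma_Se^{-kh})|<1$, so this integer vanishes, for $2\le k\le N-2$ on $\P^{N-1}$, and for $2\le k\le N-3$ on $Q^{N-1}$.

By Poincar\'e duality these are $N-3$, respectively $N-4$, independent linear conditions. They are satisfied by $1,e^h,e^{-h}$. On the quadric they are also satisfied by $\tanh(h/2)=(1-e^{-h})/(1+e^{-h})$, since $\chi(\tanh(h/2)e^{-kh})=\beta(-k)-\beta(-k-1)$. These three, respectively four, classes are independent, so
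$$\gamma_S=a_0+a_+e^h+a_-e^{-h}+a\tanh(h/2),$$
with $a=0$ on $\P^{N-1}$. Let $\tau_k$ be the $k$-th derivative of $\tanh(x/2)$ at zero. Comparing coefficients gives
$$p_k:=\sum_{\zeta\in S}\zeta^k=a_++(-1)^ka_-+a\tau_k\qquad(0<k<N).$$
Now $p_1=p_{N-1}$, because $S=\bar S$. If $N$ is odd, this gives $a_-=0$. If $N$ is even, it gives $a(\tau_1-\tau_{N-1})=0$. We have $\tau_1=1/2$ and $\tau_3=-1/4$, and the expansion $\tanh(x/2)=\sum_{j>0\text{ odd}}4x/(x^2+\pi^2j^2)$ shows that $|\tau_k|\ge4\,k!/\pi^{k+1}>1$ for odd $k\ge7$. Since $X_0\neq Q^5$, we get $a=0$.

Writing $a_0=(a_0/N)\gamma_{\mu_N}$, we see that all the $e^{\zeta h}$ with $\zeta\in\mu_N^*$ have the same coefficient in $\gamma_S$. The lemma follows.
\end{proof}

The next argument is in the style of Borel and Serre \cite{BS}.

\begin{lemma}\label{lem:real}
Let $N=2m\ge4$. If $X_0$ carries a real vector bundle $F$ of rank $N-2$ with $\ch(F\otimes\C)=\gamma_{\mu_N^*}$, then $X_0=Q^5$.
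\end{lemma}

\begin{proof}
The bundle $F$ is orientable, and $\HH^\bullet(X_0,\Z)$ is torsion free. From $\gamma_{\mu_N^*}=N-e^h-e^{-h}$ we get $c(F\otimes\C)=(1-h^2)^{-1}$. So the Euler class $e$ satisfies $e^2=(-1)^{m-1}h^{2m-2}$. Hence $m$ is odd and $e=\pm h^{m-1}$.

If $m\geq5$, let $p$ be a prime factor of $m-2$. It is odd and does not divide $m$. If $\pm y_i$ are the Chern roots of $F\otimes\C$, the first Steenrod power modulo $p$ satisfies
$$P^1e=e\sum y_i^{p-1}=-e\,h^{p-1}.$$
On the other hand $P^1h^{m-1}=(m-1)h^{m+p-2}$. Thus $m\,h^{m+p-2}=0$ modulo $p$, which is false because $m+p-2<N$.

If $m=3$ and $X_0=\P^5$, then modulo two we have $w_2(F)^2=p_1(F)=h^2$ and $w_4(F)=h^2$. Wu's formula $Sq^2w_4=w_2w_4$ gives $0=h^3$, again a contradiction.
\end{proof}

\subsection{A lemma on weights}

\begin{lemma}\label{lem:weights}
Let $U$ be an irreducible representation of a compact connected group $H$, and let $v$ be an element of a Cartan subalgebra of $\fh$ whose eigenvalues on $U$ are simple.
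\begin{enumerate}
\item If all the eigenvalues have modulus one, then the image of $[\fh,\fh]$ is $\fsl(U)$, $\fsp(U)$ or $\fso(U)$. If it is not $\fsl(U)$, then $\dim U\ge4$ and the set of eigenvalues is stable under $\zeta\mapsto-\zeta$.
\item If $U$ is orthogonal and the set of eigenvalues is $\mu_N^*\cup\{0\}$, with $N\geq4$ even, then the image of $\fh$ is $\fso(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluation at $v$ maps the weight polytope linearly into the closed unit disc, and is injective on the weights. So every weight $\lambda$ with $|\lambda(v)|=1$ is a vertex, and all such weights are conjugate under $W_H$.

In case (1), $U$ is thus a tensor product of minuscule representations of simple ideals. A nonzero complex number is a difference of two points of the unit circle in at most two ways. Therefore every root vector acts with rank at most two. If several simple ideals act nontrivially, this leaves only $\fsl_2\oplus\fsl_2=\fso_4$ on $\C^2\otimes\C^2$.

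Suppose that only one simple ideal acts nontrivially. The largest rank of a root vector is $\binom{r-1}{k-1}$ on $\bigwedge^k\C^{r+1}$, it is $2^{r-1}$ on the spin module of $\DB_r$, it is $2^{r-3}$ on the half-spin modules of $\DD_r$, and it is $6$ and $12$ on the minuscule modules of $\DE_6$ and $\DE_7$. In view of $\DA_3=\DD_3$, $\DB_2=\DC_2$ and triality, the image is $\fsl(U)$, $\fsp(U)$ or $\fso(U)$, with $\dim U$ even in the last two cases. In those cases, if $\dim U\ge4$, the eigenvalues have the form $z\pm a_i$. Then $z$ is the midpoint of two different chords of the unit circle, so $z=0$.

In case (2), the eigenvalue $0$ is simple and the weights are symmetric, so it comes from the zero weight. By irreducibility some root is a weight. Hence $U$ is the representation of a simple quotient of $\fh$ whose nonzero weights are the short roots (all the roots, in the simply laced case). The multiplicity of its zero weight is the number of short simple roots, so this number is one. The quotient is then $\fso(U)$, or $\DG_2$ with $N=8$. The latter would require three elements of $\mu_8$ with sum zero, and these do not exist.
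\end{proof}

\section{Continuous nestings and their slices}\label{sec:slice}

\begin{definition}
An \emph{$H$-nesting} of $X=K/L$ is a continuous section of $K/H\to X$. Equivalently, it is a reduction of the principal $L$-bundle $K\to X$ to $H$.
\end{definition}

We saw in the introduction that the condition in Theorem \ref{thm:main} is sufficient. For the converse we may assume that $H$ is connected: $X$ is simply connected, so a section lifts to the covering $K/H^0$ of $K/H$. For the same reason $K'\cap L$ is connected whenever $K'$ is connected and transitive. The problem thus depends only on the Lie algebras, and we may replace $K$ by an isogenous group.

\begin{remark}
The hypothesis on $L$ in Theorem \ref{thm:main} is needed. Take $K=\SU(2)\times\SU(3)$ and $L=\U(1)\times\SU(3)$, and let $H$ be the graph of $z\mapsto{\rm diag}(z,z,z^{-2})$. An $H$-nesting exists, since $\SU(3)$-bundles on $\P^1$ are trivial. A group $K'$ as in the theorem would be the graph of an extension of this homomorphism to $\SU(2)$, and there is none.
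\end{remark}

In the rest of this section $K$ is simple, $L\ne K$, and an $H$-nesting is given. Let $d$ be the largest degree of a generator of $R_L$. Then $d<N$, and we set $Z=Z_d$. After conjugating $H$ in $L$, a Cartan subalgebra $\fs$ of $\fh$ lies in $\ft$. Let $r:R_L\to R_H$ be the restriction map.

The characteristic homomorphism $\psi:R_H\to\HH^\bullet(X)$ of the nesting satisfies $\psi\circ r=\kappa$. Since $R_H$ is a polynomial algebra, we may choose a graded homomorphism $\phi:R_H\to R_L$ with $\kappa\circ\phi=\psi$. We define the \emph{slice} of the nesting as
$$\Sigma=\{v\in Z\cap\fs\ |\ g(v)=\phi(g)(v)\text{ for all }g\in R_H\}.$$

\begin{proposition}\label{prop:slice}
The set $\Sigma$ is closed and stable under complex conjugation. It meets every $W_L$-orbit in $Z$ in exactly one $W_H$-orbit.
\end{proposition}

\begin{proof}
The first assertion is clear. If $g$ is a homogeneous generator of $R_L$, then $\phi(rg)-g$ lies in $\ker\kappa$ and has degree at most $d$, so it vanishes on $Z$. It follows that $\phi(rg)=g$ on $Z$ for every $g\in R_L$.

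Given $v\in Z$, the homomorphism $g\mapsto\phi(g)(v)$ on $R_H$ is the evaluation at a unique $W_H$-orbit $O\subset\fs$. It depends only on $W_Lv$, so $\Sigma\cap W_Lv=O\cap W_Lv$. Finally, for $v'\in O$ and $g\in R_L$ we have $g(v')=\phi(rg)(v)=g(v)$. Hence $O\subset W_Lv$.
\end{proof}

\begin{corollary}\label{cor:Y}
Let $Y\subset Z$ be closed and irreducible, and let $\langle Y\rangle$ be the linear span of $Y\cup\bar Y$. After conjugating $H$ by an element of the normalizer of $T$ in $L$, the following hold.
\begin{enumerate}
\item $Y\subset\Sigma$ and $\langle Y\rangle\subset\fs$.
\item Every $w\in W_L$ with $wY=Y$ or $wY=\bar Y$ agrees on $\langle Y\rangle$ with an element of $W_H$.
\end{enumerate}
In particular, if $Z$ is irreducible then $H=L$.
\end{corollary}

\begin{proof}
The $W_L$-translates of $\Sigma$ cover $Z$, so one of them contains $Y$. This gives (1). In (2), for each $y\in Y$ we have $wy\in\Sigma$, and hence $wy\in W_Hy$. As $Y$ is irreducible, a single element of $W_H$ agrees with $w$ on $Y$. Both are real, so they agree on $\langle Y\rangle$.

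If $Z$ is irreducible, take $Y=Z$. It is nonzero and $W$-stable, so it spans $\ft$. Then $\fs=\ft$ and $W_H=W_L$, so $H$ and $L$ have the same roots.
\end{proof}

\section{Nestings on projective spaces and quadrics}\label{sec:special}

\begin{theorem}\label{thm:first}
Theorem \ref{thm:main} holds for $X=\DA_n(1)$, $\DB_n(1)$, $\DC_n(1)$ with $n\ge2$, and for $X=\DD_n(1)$ with $n\ge4$.
\end{theorem}

\begin{proof}
In terms of the Coxeter number, $X$ is $\P^{N-1}$, $Q^{N-1}$, $\P^{N-1}$, $Q^N$, respectively. Let $X_0$ be a smooth hyperplane section of $X$ in type $\DD$, and $X_0=X$ otherwise. Let $x_1$ be the highest weight of the natural representation of $K$, so that $\kappa(x_1)=h$. Let $V$ be the $L$-invariant complement in this representation of the weight space of $x_1$ in type $\DA$, and of those of $\pm x_1$ in the other types. The algebra $[\mathfrak l,\mathfrak l]=\ker x_1$ acts faithfully on $V$, as $\fsl(V)$, $\fso(V)$, $\fsp(V)$, $\fso(V)$, respectively.

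There is $v\in\ft$ with $x_1(v)=1$ whose eigenvalues on $V$ are
$$\DA:\ \mu_N\setminus\{1\},\qquad\DB:\ \mu_N^*\cup\{0\},\qquad\DC:\ \mu_N^*,\qquad\DD:\ \mu_N^*\cup\{0,0\}.$$
All the $f_i$ of degree less than $N$ vanish at $v$. So $v\in Z$, and after a translation by $W_L$ we may assume $v\in\Sigma$. Since $x_1(v)\neq0$, we have $H=L$ as soon as $\fh\supset[\mathfrak l,\mathfrak l]$.

The graded homomorphism $R_L\to\C[h]/(h^N)$ given by $g\mapsto g(v)h^{\deg g}$ kills all the $f_i$. So it induces a map on $\HH^\bullet(X)$ that fixes $h$. This map is the restriction to $X_0$. Indeed, $\HH^\bullet(X)$ is generated by $h$ and, in type $\DD$, by a class $\eta$ of degree $N/2$ with $h\eta=0$, which any such map must kill. Since $v\in\Sigma$, we get $\psi(g)|_{X_0}=g(v)h^{\deg g}$ for homogeneous $g\in R_H$. In particular, for every $H$-submodule $U\subset V$,
$$\ch(\cE_U|_{X_0})=\sum e^{\zeta h},$$
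where $\zeta$ runs over the eigenvalues of $v$ on $U$, which we call the \emph{spectrum} of $U$. The classes $1,e^{h},e^{-h}$ are Chern characters, so Lemma \ref{lem:int} gives:
\begin{itemize}
\item[$(*)$] the spectrum of $U$ meets $\mu_N^*$ in $\emptyset$ or $\mu_N^*$, or, if $X_0=Q^5$, possibly in $\pm\{\omega,\bar\omega\}$.
\end{itemize}
Let $z\in\fh$ be the component of $v$ in the center of $\fh$. Then $x_1(z)=1$, and $z$ acts on each irreducible $U\subset V$ as the average of its spectrum.

\smallskip\noindent\emph{Type $\DC$.} By $(*)$, $V$ is irreducible. Of the three algebras in Lemma \ref{lem:weights}(1), only the symplectic one can preserve a symplectic form on $V$. So $H=L$.

\smallskip\noindent\emph{Type $\DA$.} If $V$ is irreducible, its spectrum is not symmetric, so $\fh\supset\fsl(V)$ and $H=L$. Otherwise, by $(*)$, $N=2m$ and $V$ is the sum of an irreducible module $U$ with spectrum $\mu_N^*$ and a line with spectrum $\{-1\}$. Then $z={\rm diag}(1,0_U,-1)$.

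If $[\fh,\fh]$ is $\fsl(U)$ or $\fsp(U)$, then $H$ contains the group $\U(1)\times\Sp(m-1)$ of Table \ref{tab}. If it is $\fso(U)$, then $H$ preserves a nondegenerate quadratic form on $U$ up to a character. This character vanishes at $v$, because $v$ has trace zero on $U$, so its line bundle is trivial. Thus $\cE_U$ carries a nondegenerate quadratic form, and it is the complexification of a real bundle. This contradicts Lemma \ref{lem:real}.

\smallskip\noindent\emph{Type $\DB$.} If $V$ is irreducible, then $H=L$ by Lemma \ref{lem:weights}(2). Otherwise, consider the irreducible summand with $0$ in its spectrum. It is self-dual, so its spectrum is symmetric, and it equals $\{0\}$ by $(*)$. The orthogonal complement $U$ is an orthogonal module with spectrum $\mu_N^*$, and Lemma \ref{lem:real} gives $X=Q^5$.

If $U$ is irreducible, then $H=\SO(2)\times\SO(4)$ by Lemma \ref{lem:weights}(1). If not, then $U=U_+\oplus U_+^*$, where $U_+$ is irreducible with spectrum $\{-\omega,-\bar\omega\}$. In that case $\fh$ contains $\fsl(U_+)$, and $z$ acts on $U_+$ as $1/2$. In both cases $H$ contains
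$$\{(\det A,A)\ |\ A\in\U(2)\}\subset\SO(2)\times\SO(5),$$
which is the isotropy group in a conjugate of $\DG_2$.

\smallskip\noindent\emph{Type $\DD$.} Here $Z$, and hence $\Sigma$, also contains a vector $v'$ with $x_1(v')=0$ and eigenvalues $\mu_N$ on $V$. If $V$ is irreducible, Lemma \ref{lem:weights}(1) applied to $v'$ gives $H=L$. Assume that $V$ is reducible.

For a character $\lambda$ of $H$, the element $\phi(\lambda)$ is a multiple of $x_1$, so $\lambda(v')=0$. Hence $V$ has no one-dimensional summand. Nor has it a summand with spectrum $\{0,0\}$: this would be the nondegenerate plane $\ker v$, on which $H$ would act through $\SO(2)$. So the spectrum of every irreducible summand meets $\mu_N^*$. By $(*)$ we have $N=6$ and $V=U_+\oplus U_+^*$, where $U_+$ is irreducible with spectrum $\{-\omega,-\bar\omega,0\}$. Lemma \ref{lem:weights}(1) for $v'$ gives $\fh\supset\fsl(U_+)$, and $z$ acts on $U_+$ as $1/3$. Therefore $H$ contains
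$$\{(\det A,A)\ |\ A\in\U(3)\}\subset\SO(2)\times\SO(6).$$
This is the isotropy group in a subgroup ${\rm Spin}(7)\subset\SO(8)$ given by the spin representation. By triality it is the case $m=4$ of the second row of Table \ref{tab}.
\end{proof}

\section{Reductions}\label{sec:red}

We now reduce Theorem \ref{thm:main} to simple groups. The main point is that the characteristic classes of a nesting cannot vary in a family.

\begin{lemma}\label{lem:rigid}
Let $K$ be simple, $L\neq K$, and let $X'$ be a flag manifold. Suppose that the pullback of $K\to X$ to $X\times X'$ is reduced to a closed connected subgroup $H\subset L$. Then the characteristic homomorphism $\Psi:R_H\to\HH^\bullet(X)\otimes\HH^\bullet(X')$ of the reduction takes values in $\HH^\bullet(X)\otimes1$.
\end{lemma}

\begin{proof}
Let $\Psi_k$ be the component of $\Psi$ in $\HH^\bullet(X)\otimes\HH^{2k}(X')$. Then $\Psi_0=\psi$ comes from an $H$-nesting of $X$, for which we choose $\phi$ and $\Sigma$ as in Section \ref{sec:slice}. Suppose that $\Psi_k\ne0$ for some $k>0$, and take $k$ minimal. Composing $\Psi_k$ with a suitable linear form on $\HH^{2k}(X')$ gives a nonzero $\psi$-derivation $\delta:R_H\to\HH^\bullet(X)$ of degree $-k$, with $\delta\circ r=0$.

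Lift $\delta$ to a $\phi$-derivation $\tilde\delta:R_H\to R_L$ of degree $-k$. If $g$ is a homogeneous generator of $R_L$, then $\tilde\delta(rg)$ lies in $\ker\kappa$ and has degree less than $d$, so it vanishes on $Z$. Hence, for $v\in\Sigma$, the map $g\mapsto\tilde\delta(g)(v)$ is a tangent vector to $\fs/W_H$ at the class of $v$, and its image in $\ft/W_L$ is zero.

If $v$ is regular, then $\fs\to\fs/W_H$ and $\ft\to\ft/W_L$ are \'etale at $v$, so this tangent vector is zero. By Proposition \ref{prop:slice}, every $\tilde\delta(g)$ thus vanishes at all the regular points of $Z$. By Lemma \ref{lem:reduced} it lies in the ideal generated by the $f_i$, and averaging over $W_L$ shows that it lies in $\ker\kappa$. So $\delta=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:simple}
It is enough to prove Theorem \ref{thm:main} for $K$ simple.
\end{proposition}

\begin{proof}
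Write $K=\prod K_i$, $L=\prod L_i$ and $X=\prod X_i$, with $K_i$ simple and $L_i\neq K_i$. Let $\cP$ be the principal $H$-bundle of an $H$-nesting, with $H$ connected. Let $H_i$ be the image of $H$ in $L_i$, and let $\cP_i$ be the induced $H_i$-bundle. Let $M$ be the identity component of $H\cap L_1$, which is normal in $H$ and in $H_1$. We claim that $X_1$ has an $M$-nesting. The simple case then gives a subgroup $K_1'$ with $K_1'\cap L_1\subset M\subset H$. The same applies to the other factors, and the product of the groups $K_i'$ is as required.

Restrict all the bundles to a fiber $X_1\times\{{\rm pt}\}$. By Lemma \ref{lem:rigid}, the real characteristic classes of $\cP_i$ of positive degree vanish there for $i\ne1$. The map $H/M\to\prod_{i\ne1}H_i$ has finite kernel and is onto each factor. So each simple ideal of $\fh/\fm$ is a quotient of some $\fh_i$, $i\ne1$, and the characters of these $\fh_i$ span those of $\fh/\fm$. Hence $R_{H/M}$ is generated by the algebras $R_{H_i}$, $i\neq1$. Since $H_1/M$ is a quotient of $H/M$, the $H_1/M$-bundle $\cP_1/M$ on $X_1$ has no nonzero real characteristic classes of positive degree.

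The generators of $R_{H_1/M}$ are part of a system of generators of $R_{H_1}$. For the $H_1$-nesting $\cP_1$ of $X_1$ we can therefore choose $\phi$ vanishing on them. Then $\Sigma\subset\fm$. By Lemma \ref{lem:reduced} and Proposition \ref{prop:slice}, $\Sigma$ contains a regular vector. An ideal of $\fh_1$ complementary to $\fm$ centralizes this vector, so it is abelian. Thus $H_1/M$ is a torus. As $\HH^2(X_1,\Z)$ is torsion free, $\cP_1/M$ is trivial. So $\cP_1$ reduces to $M$, as claimed.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $K$ be simple, and let an $H$-nesting of $X=\cD(I)$ be given, with $H$ connected. If $Z$ is irreducible, then $H=L$ by Corollary \ref{cor:Y}.

The integer $d$ is the largest Coxeter number of a component of $\cD\setminus I$, and $d=1$ if there is no component. By Lemma \ref{lem:irr}, $Z$ is irreducible for all the varieties of types $\DE_7$ and $\DE_8$, where $d\le12$ and $d\le18$ respectively. In the other types, that lemma and Theorem \ref{thm:first} leave only the following cases, up to isomorphism:
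\begin{enumerate}
\item[(a)] type $\DD_n$, with $n\le d<2n-4$;
\item[(b)] $\DG_2(1)$ and $\DG_2(2)$;
\item[(c)] $\DF_4(1)$ and $\DF_4(4)$;
\item[(d)] $\DE_6(1)$.
\end{enumerate}
In each of them we apply Corollary \ref{cor:Y} to a suitable $Y$.

\subsection{Type $\DD_n$}

As $d\geq n$, the product $x_1\cdots x_n$ vanishes on $Z$. The set $Y_a=Z\cap\{x_a=0\}$ is the variety $Z_d$ of type $\DB_{n-1}$. It is irreducible by Lemma \ref{lem:irr}, and it spans the hyperplane $x_a=0$. Note that an element of $W$ is determined by its restriction to such a hyperplane. There are two possibilities for $L$.

Suppose first that $L=\U(n_1)\times\dots\times\U(n_k)\times\SO(2m)$ with $d=2m-2$. Then $W_L=W'\times W(\DD_m)$, where $W'$ permutes the first $n-m$ coordinates. By Corollary \ref{cor:Y}(1) for $Y_1$ and for $Y_n$, the space $\fs$ contains two different hyperplanes, so $\fs=\ft$. The group $W(\DD_m)$ preserves $Y_1$, and $W'$ preserves $Y_n$. By Corollary \ref{cor:Y}(2), $W_H$ contains a $W_L$-conjugate of each of these normal subgroups. So $W_H=W_L$ and $H=L$.

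Otherwise $L=\U(n)$, up to an automorphism. Take $Y=Y_n$. Then $\fs\supset\{x_n=0\}$, and each transposition $(a\,b)$ with $a,b<n$ acts on $\fs$ as a reflection of $W_H$. So $H$ has a root proportional to $x_a-x_b$. The only $\fs$-weight vectors in $\mathfrak{gl}_n$ with such a weight are the multiples of the elementary matrices $E_{ab}$ and $E_{ba}$. Hence $H\supset\U(n-1)=\SO(2n-1)\cap L$, as in Table \ref{tab}.

\subsection{Type $\DG_2$}

Here $Z$ consists of the two isotropic lines $Y,\bar Y$ of the invariant quadratic form. They span $\ft$, and the reflection in $W_L$ exchanges them. So $H=L$.

\subsection{Type $\DF_4$}

Here $d=6$, so $Z$ is defined by the invariants of degrees $2$ and $6$. Choose orthogonal coordinates $x_0,\dots,x_3$ in which the roots are
$$\begin{array}{lll}
\pm x_a,\ \ \pm x_a\pm x_b,&\frac12(\pm x_0\pm x_1\pm x_2\pm x_3)&\text{for }\DF_4(4),\\
\pm2x_a,\ \ \pm x_a\pm x_b,&\pm x_0\pm x_1\pm x_2\pm x_3&\text{for }\DF_4(1),
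\end{array}$$
and the roots of $L$ are those not involving $x_0$. Then $W$ contains all the signed permutations, and $W_L$ consists of those of $x_1,x_2,x_3$.

The plane $Y=\{(a,ia,b,ib)\}$ is the $i$-eigenspace of a signed permutation. So the invariants of degrees $2$ and $6$ vanish on it, and $Y\subset Z$. Moreover $\langle Y\rangle=\ft$. The elements
$$w_1:(x_1,x_2,x_3)\mapsto(x_1,x_3,-x_2),\qquad w_2:(x_1,x_2,x_3)\mapsto(-x_1,x_2,-x_3)$$
satisfy $w_1Y=Y$ and $w_2Y=\bar Y$. We may thus assume that $Y\subset\Sigma$, $\fs=\ft$ and $w_1,w_2\in W_H$.

The pointwise stabilizer of the $x_1$-axis in $W_H$ is a reflection subgroup of $W(\DB_2)$ containing the element $w_1$ of order four. So it is all of $W(\DB_2)$. Using $w_2$, we see that $W_H$ also contains the change of sign of $x_1$. For $\DF_4(4)$ this means that $\pm x_1,\pm x_2,\pm x_3$ are roots of $H$. Their root spaces generate $\fso_7$, so $H=L$.

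For $\DF_4(1)$, suppose that $H\ne L$. Then $H$ has type $\DC_1\times\DC_2$, and it has a two-dimensional representation $U$ with weights $x_0\pm x_1$. The degree two part of $R_L$ is spanned by $x_0^2$ and the invariant quadratic form. Since $x_0^2-x_1^2=2x_0^2$ on $Y\subset\Sigma$, we find
$$c_2(\cE_U)=\psi(x_0^2-x_1^2)=\kappa(2x_0^2)=h^2/2,$$
where $\pm h=\kappa(2x_0)$ and $h$ is the ample generator of ${\rm Pic}(X)$. But the first two nodes of the diagram give a plane $\DA_2(1)\subset\DF_4(1)$, on which $h^2$ has degree one. This contradicts the integrality of $c_2$, so $H=L$.

\subsection{Type $\DE_6$}

Now $W_L=W(\DD_5)$, and $Z$ is defined by the invariants of degrees $2,5,6,8$. We will construct $Y$ with $\langle Y\rangle=\ft$, and an element $w\in W_L$ of order eight with $wY=\bar Y$. This suffices. Indeed, the components of a proper reflection subgroup of $W(\DD_5)$ have type $\DD_4$ or $\DA_k$ with $k\le4$, so such a subgroup has no element of order eight. Hence $W_H=W_L$ and $H=L$.

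Identify the real span of $\DD_4\subset\DD_5$ with the quaternions $\H$, using the basis $1,i,j,k$. The roots of $\DD_4$ become the Hurwitz quaternions of norm two. The stabilizer of $\H$ in $W$ maps isomorphically onto ${\rm Aut}(\DD_4)$. The map is injective because no root of $\DE_6$ is orthogonal to $\H$. It is surjective because the two subdiagrams $\DD_5$ induce two different transpositions of the outer nodes of $\DD_4$.

Put $\epsilon=(-1+i+j+k)/2$ and $q=i-j$, and define elements $\sigma,w$ of this stabilizer by
$$\sigma(x)=x\epsilon,\qquad w(x)=q\,i\,x\,q^{-1}\qquad(x\in\H).$$
The map $w$ sends $1\mapsto-j\mapsto k\mapsto i\mapsto-1$. It is a signed permutation of order eight, so it lies in $W(\DD_5)$, changing the sign of the fifth coordinate if necessary. From $q\epsilon q^{-1}=\epsilon^{-1}$ we get $w\sigma w^{-1}=\sigma^{-1}$.

The element $\sigma$ has order three and fixes no nonzero vector of $\H$. It is therefore not in $W(\DD_4)$, which is the pointwise stabilizer of the plane $\H^\perp$. So it rotates this plane nontrivially. Consequently $\ft=E\oplus\bar E$, where $E$ is the $\omega$-eigenspace of $\sigma$, and $wE=\bar E$.

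The invariants of degrees $2,5,8$ vanish on $E$. Thus $Y:=Z\cap E$ is cut out in $E$ by the invariant of degree six, and $wY=\bar Y$. It remains to see that $Y$ is an irreducible sextic cone, since it then spans $E$.

By \cite[Theorem 3.4]{Sp}, the $\omega$-eigenspaces of maximal dimension of elements of $W$ are all conjugate. We may therefore compute with the product of the Coxeter elements of a subsystem $3\DA_2$. On its eigenspace, in suitable coordinates, the $27$ weights $\lambda$ of a minuscule representation become $\omega^ax-\omega^by$, $\omega^ay-\omega^bz$ and $\omega^az-\omega^bx$. Hence the invariant $\sum\lambda^6$ restricts to
$$18\big(x^6+y^6+z^6-10(x^3y^3+y^3z^3+z^3x^3)\big).$$
Its partial derivatives are multiples of $x^2(x^3-5y^3-5z^3)$ and of its permutations, and these have no common nontrivial zero. So $Y$ is the cone over a smooth plane sextic. This completes the proof of Theorem \ref{thm:main}.\qed

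\begin{proof}[Proof of Corollary \ref{cor:main}]
Write $\cD(I)=K/L$ and $\cD(I\cup J)=K/H$. By Theorem \ref{thm:main}, a continuous section exists exactly when $(K,L)$ is special and $H$ contains a group $L'$ as in Table \ref{tab}.

In the first two rows of the table, $L'$ splits the natural representation of the unitary group $L$ into a line and an irreducible complement. So the condition is that $J$ consists of one end of the diagram $\cD\setminus I$. In the third row $L'$ splits $\C^5$ as $2+2+1$, and the condition is $J=\{3\}$. This gives the stated list, since $(\DD_4,4,1)\cong(\DD_4,4,3)$. All these types are classical, so the last assertion follows from \cite[Theorem 1.1]{MOS}.
\end{proof}

\section{Proof of Theorem \ref{thm:alg}}\label{sec:alg}

The condition is clearly sufficient. Conversely, let $s$ be an algebraic section of $G/H\to X=G/P$. As in Section \ref{sec:slice}, we may assume that $H$ is connected and that $G=\prod G_i$ is adjoint. Let $Q=\prod Q_i$ be minimal among the parabolic subgroups with $H\subset Q\subset P$, and let $\bar s:X\to G/Q$ be the induced section.

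If $Q_i\neq P_i$, the $i$-th component of $\bar s$ is a family of algebraic nestings of $X_i$, parametrized by the other factors of $X$. By Corollary \ref{cor:main} their type is in \eqref{eq:list}. We now use \cite[Sections 3.1 and 4]{MOS}. The nestings of such a type are parametrized by the complement of a hypersurface in a projective space, and they form a single $G_i$-orbit. One of them is the inclusion $G_i'/(G_i'\cap Q_i)\subset G_i/Q_i$, where $G_i'$ is the complexification of the group $K'$ of Table \ref{tab}, embedded by folding the Dynkin diagram.

Since the parameter space is affine, the family is constant. Put $G_i'=G_i$ when $Q_i=P_i$, and let $G'=\prod G_i'$ and $P'=G'\cap P=G'\cap Q$. After translating $s$ by an element of $G$, the map $\bar s$ is the inclusion $X=G'/P'\subset G/Q$. So $s$ is a section of $G'\times^{P'}(Q/H)$. It suffices to prove that some $Q$-conjugate of $H$ contains $P'$.

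The foldings give Levi decompositions $Q=M\ltimes U$ and $P'=M'\ltimes U'$, with $M'\subset M$, $U'\subset U$, and connected centers $C'\subset C$. The algebra $\fu$ is generated by the $C$-weight spaces $\fu_a$ of the simple roots $a$ outside $M$, and $\fu/[\fu,\fu]=\bigoplus\fu_a$. Likewise, $\fu'$ is generated by irreducible $M'$-modules $\fu'_b$. The $C'$-weight space of $\fu$ containing $\fu'_b$ is as follows.
\begin{itemize}
\item In a factor with $G_i'=G_i$, it is a single space $\fu_a=\fu'_b$.
\item In a folded factor, it is $\fu_a\oplus\fu_{a'}$, where $a,a'$ are the two marked nodes, and $\fu'_b$ is the graph of an $M'$-isomorphism $\fu_a\to\fu_{a'}$.
\end{itemize}
In the second case, the simple root vector in $\fu_b'$ has nonzero components in both summands, and the three spaces have the same dimension, namely $2m-2$, $m-1$ or $2$.

\smallskip\noindent\emph{The Levi part.} By the minimality of $Q$, the image $\bar H$ of $H$ in $M$ lies in no proper parabolic subgroup of $M$. So it is reductive, by the Borel--Tits theorem. Conjugating by $U$, we may assume $H=\bar H\ltimes(H\cap U)$.

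The affine variety $M/C\bar H$ embeds equivariantly in a representation $R$ of $M/C$, and $s$ induces a section of $G'\times^{P'}R$. The groups $U'$ and $C'$ act trivially on $R$. A nonzero dominant weight of $G'$ is nontrivial on $C'$, because $P'$ contains no simple factor of $G'$. By the Borel--Weil theorem, only the trivial $M'$-summands of $R$ contribute sections, and these are constant. So the section of $G'\times^{P'}(M/C\bar H)$ is given by an $M'$-fixed point. Conjugating $H$ by $M$, we may assume that this is the base point.

Then $M'\subset C\bar H$, and $s$ trivializes the principal bundle $G'\times^{P'}(C\bar H/\bar H)$, whose structure group is a torus. Nontrivial characters of $P'$ define nontrivial line bundles, so $M'\subset\bar H\subset H$.

\smallskip\noindent\emph{The unipotent part.} We claim that $\fh\cap\fu$ projects onto each $\fu_a$. If not, its projection is zero, since $\fu_a$ is irreducible under $M'$. Then $H\subset Q_a:=M\ltimes\ker(U\to\fu_a)$, and $s$ induces a section of $G'\times^{P'}(Q/Q_a)$.

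The group $Q$ acts on $Q/Q_a\cong\fu_a$ by affine maps. So the sections of this bundle form a nonempty finite dimensional affine space, on which the reductive group $G'$ has a fixed point. This gives a $P'$-fixed point in $Q/Q_a$. That is impossible, because $U'$ acts on $Q/Q_a$ by nontrivial translations. The claim follows.

As $\fh\cap\fu$ is stable under $C'$, it contains $\fu'_b$ in every unfolded factor. In a folded factor it contains an $M'$-submodule of $\fu_a\oplus\fu_{a'}$ that projects onto both summands. By Schur's lemma, this submodule contains the graph of a nonzero multiple of the given isomorphism. The torus $C$ centralizes $M'$ and rescales the spaces $\fu_a$ independently. Conjugating $H$ by $C$, we thus obtain $\fu'_b\subset\fh$ for every $b$. Hence $P'=M'U'\subset H$.\qed

\begin{thebibliography}{MOS}

\bibitem[AH]{AH} M.~F. Atiyah and F.~Hirzebruch, \emph{Riemann--Roch theorems for differentiable manifolds}, Bull. Amer. Math. Soc. 65 (1959), 276--281.

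\bibitem[Bo]{Bo} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. 57 (1953), 115--207.

\bibitem[BS]{BS} A.~Borel and J.-P. Serre, \emph{Groupes de Lie et puissances r\'eduites de Steenrod}, Amer. J. Math. 75 (1953), 409--448.

\bibitem[Br]{Br} E.~Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, 279--284.

\bibitem[CC]{CC} M.~\v Cadek and M.~Crabb, \emph{$G$-structures on spheres}, Proc. London Math. Soc. 93 (2006), 791--816.

\bibitem[DCR]{DCR} C.~De Concini and Z.~Reichstein, \emph{Nesting maps of Grassmannians}, Rend. Lincei Mat. Appl. 15 (2004), 109--118; arXiv:math/0312039.

\bibitem[GHS]{GHS} H.~Glover, W.~Homer and R.~E. Stong, \emph{Splitting the tangent bundle of projective space}, Indiana Univ. Math. J. 31 (1982), 161--166.

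\bibitem[Hu]{Hu} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[Le]{Le} P.~Leonard, \emph{$G$-structures on spheres}, Trans. Amer. Math. Soc. 157 (1971), 311--327.

\bibitem[MOS]{MOS} R.~Mu\~noz, G.~Occhetta and L.~E. Sol\'a Conde, \emph{Nestings of rational homogeneous varieties}, arXiv:1905.01057.

\bibitem[On]{On} A.~L. Onishchik, \emph{Topology of transitive transformation groups}, Johann Ambrosius Barth, Leipzig, 1994.

\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[Sp]{Sp} T.~A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974), 159--198.

\bibitem[St]{St} R.~E. Stong, \emph{Splitting universal bundles over flag manifolds}, Proc. Amer. Math. Soc. 84 (1982), 576--580.

\end{thebibliography}

\end{document}
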